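\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathbf U}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\Large\bf Pati-Salam fermions in curved space-time\\[4pt] and convergence of the path integral}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The relation between sheaf quantization and path integral quantization on a square root Lorentz manifold has so far been formal. We determine when it holds for second quantized fermions in smooth gravitational, gauge and Higgs backgrounds of any strength, on a spatially compact $(1+n)$-dimensional space-time. The real-time Berezin integral with midpoint action, time step $\tau$ and mode cutoff $\Lambda$ converges strongly in Fock space, up to a phase, if $\tau^2\Lambda^{1+\epsilon}$ stays bounded for some $\epsilon>0$. For $n\ge2$ this condition is also necessary: without it, all amplitudes of a generic background tend to zero along a subsequence. For $n=1$ no condition is needed.
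\end{abstract}

\tableofcontents

\section{Introduction}

A square root of a Lorentz metric carries a bundle of Dirac matrices. Li \cite{Li1,Li2} used it to write a model of Pati-Salam type \cite{PS} in curved space-time. He proposed to quantize the model by weighting the sections of this bundle, and argued that this sheaf quantization agrees with the phase space path integral. The argument slices time and inserts formal field and momentum eigenstates. The integral is not defined, and its limit is not controlled.

Several neighbouring problems have rigorous answers. For one particle, time slicing converges for the flat Dirac equation \cite{Ich}, for first order hyperbolic equations \cite{LR}, and in imaginary time on Riemann manifolds \cite{FS}. For interacting lattice fermions, Aretz and Salmhofer \cite{AS} take the time continuum limit of a real-time Grassmann integral, with the ultraviolet cutoff kept. The canonical Fock space evolution in external fields is also known \cite{SS,LM,DDMS}. None of these controls the Dirac sea when the time step and the cutoff are removed together. The difficulty is that in discrete time the top of the spectrum meets the bottom of the sea, so that spurious pairs can appear. Gupta and Short \cite{GS} observed this for quantum walks, and Beenakker \cite{Bee} has proposed the Crank-Nicolson step as a remedy on the lattice.

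We prove that the midpoint path integral converges to the canonical evolution if
\begin{equation}\label{star}
\sup\ \tau^2\Lambda^{1+\epsilon}<\infty\quad\text{for some }\epsilon>0 ,
\end{equation}
and that for $n\ge2$ no weaker condition works for all smooth backgrounds. To our knowledge both statements are new. Condition \eqref{star} includes the relativistic scaling $\tau\sim\Lambda^{-1}$, whereas accuracy in operator norm, even for one particle, would require $\tau^2\Lambda^3\to0$. The convergence proof adapts the repeated conjugations of Langmann and Mickelsson \cite{LM} and the higher order adiabatic projections of Nenciu \cite{Nen}. Adiabatic theorems for products of unitaries are found in \cite{DKS,ACB}. Our estimates must in addition hold to all orders in the momentum, uniformly in $\tau$ and $\Lambda$. The gauge, Higgs and gravitational fields remain classical throughout.

Section 2 sets up the square root metric, the Hamiltonian and the Fock spaces. Section 3 defines the path integral and reduces its convergence to an estimate on the Dirac sea. Section 4 proves this estimate, and section 5 shows how it fails when \eqref{star} is violated. Section 6 gives the main theorem, which relates the two quantizations.

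\section{Square root Lorentz manifold and Dirac field}

\subsection{Square root metric and Lagrangian}

Let $\Sigma$ be a closed manifold of dimension $n\ge1$, and put
\begin{equation}
\mathbf M=[0,T]\times\Sigma,\qquad g=L^2dt^2-h_t,\qquad L>0 .
\end{equation}
Every globally hyperbolic space-time with compact Cauchy surfaces is exhausted by such slabs \cite{BS}. Let $E$ be a Hermitian vector bundle on $\Sigma$, pulled back to $\mathbf M$. A square root of the metric is a family of linear maps $\alpha_t:T^*\Sigma\to\operatorname{End}E$ with
\begin{equation}
\alpha_t(\xi)^*=\alpha_t(\xi),\qquad \alpha_t(\xi)^2=|\xi|^2_{h_t}.
\end{equation}
In an orthonormal frame with $\theta_0=L^{-1}\partial_t$, the matrix $\alpha_t(\theta^q)$ is $\gamma^0\gamma^q$, and the entity of \cite{Li2} is $l=i(\theta_0+\alpha_t(\theta^q)\theta_q)$. The Lagrangian is
\begin{equation}\label{lag}
\mathcal L=\re\big\langle\psi,\,i\big(\nabla_{\theta_0}+\alpha_t(\theta^q)\nabla_{\theta_q}\big)\psi\big\rangle-\langle\psi,\Phi\psi\rangle ,
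\end{equation}
where $\nabla$ is a unitary connection and $\Phi$ is a Hermitian endomorphism.

Every real sesquilinear Lagrangian with principal part $l$ has this form. This covers the real part of the $U(k')\times U(k)$ fermion Lagrangian of \cite{Li2}, with the spinors varied freely. It also covers the chiral Pati-Salam bundle
\[
E=S_L\otimes(\mathbf4,\mathbf2,\mathbf1)\ \oplus\ S_R\otimes(\mathbf4,\mathbf1,\mathbf2)
\]
with torsion and Yukawa terms of Dirac type.

A \emph{background} is a smooth set of data $(L,h,\alpha,\nabla,\Phi)$ which is independent of $t$ near $0$ and near $T$. The static ends serve to define particles, and any smooth data on a slab can be extended to have them. We continue a background constantly to all $t\in\mathbb R$.

\subsection{Hamiltonian}

Let $b_t$ be the positive $h_0$-symmetric endomorphism of $T^*\Sigma$ with $|b_t\xi|_{h_0}=|\xi|_{h_t}$. As in Bourguignon and Gauduchon \cite{BG}, a unitary change of frame gives
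\begin{equation}\label{gauge}
\alpha_t(\xi)=\alpha_0(b_t\xi).
\end{equation}
Indeed, $c_t=\alpha_t\circ b_t^{-1}$ is a family of representations of one Clifford algebra. Let $c_I$ be the images of the $2^n$ ordered monomials in an orthonormal basis. The matrix $K=2^{-n}\sum_I\dot c_Ic_I^*$ is anti-Hermitian and independent of the basis. Multiplication by a generator permutes the monomials up to sign, which gives $\dot c_t=[K,c_t]$. The required change of frame solves $\dot u=Ku$, $u(0)=1$, and it is constant near the two ends.

We assume \eqref{gauge} and absorb $(d\mathrm{vol}_{h_t}/d\mathrm{vol}_{h_0})^{1/2}$ into $\psi$. On $\HH=L^2(\Sigma,E;d\mathrm{vol}_{h_0})$ the action becomes
\begin{equation}\label{action}
S=\int\big(\re\langle\psi,i\dot\psi\rangle-\langle\psi,H(t)\psi\rangle\big)\,dt .
\end{equation}
Here $H(t)$ is a self-adjoint elliptic differential operator of first order, with principal symbol
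\begin{equation}
\sigma_t(x,\xi)=L\,\alpha_0(b_t\xi).
\end{equation}
Its spectrum is discrete and, since the symbol is odd, unbounded in both directions. We write $U$ for the unitary propagator of $i\dot u=H(t)u$ from $0$ to $T$. Smooth data give smooth solutions.

\subsection{Fock space}

The field $\psi(f)$ is antilinear in $f\in\HH$, with $\{\psi(f),\psi(f')^*\}=\langle f,f'\rangle$ and $\{\psi(f),\psi(f')\}=0$. An orthogonal projection $P$ defines an irreducible Fock representation. It is characterized by a cyclic unit vector $\Omega$, the vacuum of $P$, such that
\begin{equation}\label{vac}
\psi(f)\Omega=0\quad(f\in\ran P),\qquad \psi(f)^*\Omega=0\quad(f\in\ker P).
\end{equation}
Fix real Fermi levels $\mu_\inn\notin\spec H(0)$ and $\mu_\out\notin\spec H(T)$. The projections
\[
P_\inn=\mathbf 1(H(0)>\mu_\inn),\qquad P_\out=\mathbf 1(H(T)>\mu_\out)
\]
define $(\FF_\inn,\Omega_\inn)$ and $(\FF_\out,\Omega_\out)$. The \emph{canonical evolution} is a unitary $\UU:\FF_\inn\to\FF_\out$ with
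\begin{equation}\label{can}
\UU\psi(f)\UU^*=\psi(Uf).
\end{equation}
By irreducibility it is unique up to a phase. Its existence also follows from the proofs below.

\section{Path integral with finitely many modes}

Fix sequences $\Lambda_\nu\to\infty$ and $N_\nu\to\infty$, with $N_\nu$ integers. We often omit $\nu$, and write
\[
\tau=T/N,\qquad a=\tau/2,\qquad t_j=j\tau .
\]
All estimates are for large $\nu$, with constants independent of $\nu$ and $t$.

\subsection{Mode cutoff}

Put $Q=(1+H(0)^2)^{1/2}$ and $\|u\|_s=\|Q^su\|$. These are the Sobolev norms, and $\|\cdot\|_{s\to s'}$ denotes the operator norms between them. Define
\begin{equation}
\Pi=\mathbf 1(|H(0)|\le\Lambda),\qquad \HH_\nu=\ran\Pi,\qquad H_\nu(t)=\Pi H(t)|_{\HH_\nu},
\end{equation}
and, on $\HH_\nu$,
\begin{equation}
B(t)=1+iaH_\nu(t),\qquad G(t)=B^{-1}B^*=2B^{-1}-1 .
\end{equation}
The Cayley transform $G$ is unitary.

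\begin{lemma}\label{ell}
Fix $s,\mu\in\mathbb R$.

(a) For $u\in\HH_\nu$ and $\lambda\in\mathbb R$,
\[
\|u\|_{s+1}+|\lambda|\,\|u\|_s\le C\big(\|(H_\nu-\mu-i\lambda)u\|_s+\|u\|_s\big).
\]

(b) Suppose $\mu\notin\spec H(t)$ for $t$ in a compact interval. On that interval, $R(\lambda)=(H_\nu-\mu-i\lambda)^{-1}$ satisfies
\[
\|\partial_t^kR(\lambda)\|_{s\to s+\theta}\le C_k(1+|\lambda|)^{\theta-1},\qquad 0\le\theta\le1 .
\]

(c) $\|B^{-1}\|_{s\to s}+a\|B^{-1}\|_{s\to s+1}\le C$, and likewise for $B^*$. Moreover $\|G^{\pm1}\|_{s\to s}\le1+C\tau$.
\end{lemma}

\begin{proof}
(a) By \eqref{gauge}, the operator $\frac12\{H(0),H(t)\}$ has the positive scalar principal symbol $L(0)L(t)h_0(\xi,b_t\xi)$. For $u\in\HH_\nu$ we have $H(0)u\in\HH_\nu$, so G\aa rding's inequality gives
\[
c\|u\|_1^2-C\|u\|^2\le\re\langle H(0)u,H_\nu u\rangle\le\|u\|_1\|H_\nu u\| .
\]
Together with $\|(H_\nu-\mu-i\lambda)u\|^2=\|(H_\nu-\mu)u\|^2+\lambda^2\|u\|^2$, this proves the case $s=0$. The operator $Q^s$ is pseudodifferential with scalar principal symbol \cite{See}, and it commutes with $\Pi$. Hence
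\begin{equation}\label{comm}
\|Q^sH_\nu Q^{-s}-H_\nu\|\le C,
\end{equation}
which gives the general case.

(b) We first show $\|(H_\nu-\mu)u\|\ge c\|u\|$. Otherwise, along a subsequence, there are convergent times and unit vectors with $(H_\nu-\mu)u_\nu\to0$. By (a) the norms $\|u_\nu\|_1$ are bounded. By Rellich's theorem a further subsequence converges in $\HH$, and the limit is an eigenvector of some $H(t)$ with eigenvalue $\mu$. This is a contradiction.

For $s\ge0$, the inequality $\|u\|_s\le\eta\|u\|_{s+1}+C_\eta\|u\|$ now removes the last term in (a). Duality and interpolation give the claim for $k=0$ and all $s,\theta$. For $k>0$ use $\dot R=-R\dot H_\nu R$ repeatedly.

(c) The first bound is (a) with $\mu=0$ and $\lambda=\pm1/a$. The resolvent identity and \eqref{comm} then give $Q^sB^{-1}Q^{-s}-B^{-1}=O(a)$, and the same for $B^*$. This proves the bound on $G^{\pm1}$.
\end{proof}

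Let $P_\inn^\nu=\mathbf 1(H_\nu(0)>\mu_\inn)$, which is the restriction of $P_\inn$. Let $P^\nu_\out=\mathbf 1(H_\nu(T)>\mu_\out)$, and put
\[
U_\nu=G(t_{N-1}+a)\cdots G(t_0+a).
\]

\begin{lemma}\label{one}
$U_\nu\Pi\to U$ and $P^\nu_\out\Pi\to P_\out$ strongly.
\end{lemma}

\begin{proof}
For a smooth solution $u(t)$, Taylor's formula gives
\[
B(t_j+a)\Pi u(t_{j+1})-B(t_j+a)^*\Pi u(t_j)=O(\tau^3+\tau\Lambda^{-1}).
\]
Apply $B^{-1}$ and sum over $j$, using unitarity. The first claim follows by density. If $H(T)f=\lambda f$, then $f$ is smooth and $(H_\nu(T)-\lambda)\Pi f\to0$. Since $\lambda\ne\mu_\out$, the spectral theorem gives $P^\nu_\out\Pi f\to P_\out f$.
\end{proof}

Thus the one-particle evolution converges without any relation between $\tau$ and $\Lambda$.

\subsection{Berezin integral}

Let $\mathcal G_\nu$ be the space of polynomials $\Psi(\psi)$ in the Grassmann coordinates of $\HH_\nu$. The ordered monomials in orthonormal coordinates are declared orthonormal. The field $\psi(f)$ acts as multiplication by $\langle f,\psi\rangle$ \cite{Ber}. With momenta $\pi_j=i\chi_j$, the midpoint form of \eqref{action} is
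\begin{equation}
S_\nu=\sum_{j=0}^{N-1}\Big[i\chi_j\cdot(\psi_{j+1}-\psi_j)-\tau\,\chi_j\cdot H_\nu(t_j+a)\frac{\psi_{j+1}+\psi_j}{2}\Big].
\end{equation}
We normalize the measure by $\int d\chi\,d\psi\,e^{\chi\cdot\psi}=1$. The phase space path integral is
\begin{equation}\label{PI}
(\mathcal K_\nu\Psi)(\psi_N)=\frac1{\mathcal Z_\nu}\int\prod_{j=0}^{N-1}d\chi_j\,d\psi_j\ e^{iS_\nu}\,\Psi(\psi_0),\qquad
\mathcal Z_\nu=\prod_{j=0}^{N-1}\det B(t_j+a)^* .
\end{equation}
The $j$-th term of $iS_\nu$ equals $\chi_j\cdot B^*(\psi_j-G^{-1}\psi_{j+1})$. Integration over $\chi_j$ therefore gives $\det B^*$ times a Grassmann delta function. It follows that
\begin{equation}\label{K}
\mathcal K_\nu\Psi=\Psi\circ U_\nu^{-1},\qquad \mathcal K_\nu\psi(f)\mathcal K_\nu^*=\psi(U_\nu f),
\end{equation}
and that $\mathcal K_\nu$ is unitary.

\subsection{Comparison with Fock space}

We need isometries $\iota_\nu:\HH_\nu\to\HH$ with
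\begin{equation}\label{iota}
\iota_\nu P^\nu_\out=P_\out\iota_\nu,\qquad \iota_\nu\Pi\to1\ \text{strongly}.
\end{equation}
By Lemma \ref{one}, the contractions $P_\out P^\nu_\out\Pi+(1-P_\out)(1-P^\nu_\out)\Pi$ tend strongly to $1$, and hence so do their absolute values. Take the polar parts of the two blocks and extend them isometrically over their kernels in $\HH_\nu$. This is possible because $\ran P_\out$ and $\ker P_\out$ have infinite dimension, and it gives \eqref{iota}.

Let $J_\out:\mathcal G_\nu\to\FF_\out$ be the isometry which sends the vacuum of $P^\nu_\out$ to $\Omega_\out$, and which intertwines $\psi(f),\psi(f)^*$ with $\psi(\iota_\nu f),\psi(\iota_\nu f)^*$. Define $J_\inn$ in the same way from the inclusion $\HH_\nu\subset\HH$. The path integral acts between the Fock spaces as the contraction
\begin{equation}
\UU_\nu=J_\out\mathcal K_\nu J_\inn^* .
\end{equation}
Between states made by finitely many smeared fields, its matrix elements differ by $o(1)$ from those of \eqref{PI}. The choice of $\iota_\nu$ therefore does not affect their limits.

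The Dirac sea enters through
\begin{equation}
D_\nu=P^\nu_\out-U_\nu P^\nu_\inn U_\nu^*,\qquad
\mathcal N_\nu=\|P^\nu_\out U_\nu(1-P^\nu_\inn)\|_\HS^2 ,
\end{equation}
where $\HS$ denotes the Hilbert-Schmidt norm. The following is a uniform version of the Shale-Stinespring criterion \cite{SS}.

\begin{proposition}\label{crit}
(a) If $\|D_\nu\|_{0\to s}$ is bounded for some $s>n/2$, then $\UU$ exists, and $e^{i\vartheta_\nu}\UU_\nu\to\UU$ strongly for suitable real $\vartheta_\nu$.

(b) If $\mathcal N_\nu\to\infty$, then $\UU_\nu\to0$ weakly.
\end{proposition}

\begin{proof}
By \eqref{K}, the unit vector $\Xi_\nu=\UU_\nu\Omega_\inn$ is the image under $J_\out$ of the vacuum of $U_\nu P^\nu_\inn U_\nu^*$. Let $X(f_1,\dots,f_k)$ be a monomial in the fields and their adjoints, where the $f_i$ are eigenvectors of $H(0)$. For large $\nu$,
\begin{equation}\label{mono}
\UU_\nu X(f_1,\dots,f_k)\Omega_\inn=X(\iota_\nu U_\nu f_1,\dots,\iota_\nu U_\nu f_k)\,\Xi_\nu .
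\end{equation}
The operator on the right tends in norm to $X(Uf_1,\dots,Uf_k)$, and the vectors $X\Omega_\inn$ span a dense subspace. It is therefore enough to study $\Xi_\nu$.

(a) Put $\Theta_r=\mathbf 1(|H(T)|\le r)$ and $\Pi_{r'}=\mathbf 1(|H(0)|\le r')$. In the vacuum $\Omega'$ of $U_\nu P^\nu_\inn U_\nu^*$ we have
\[
\|\psi(f)\Omega'\|=\|D_\nu f\|\quad(f\in\ran P_\out^\nu),\qquad
\|\psi(f)^*\Omega'\|=\|D_\nu f\|\quad(f\in\ker P_\out^\nu).
\]
So the mean number of particles and holes of $\Xi_\nu$ outside $\ran\Theta_r$ is $\|(1-\Theta_r)\iota_\nu D_\nu\|^2_\HS$. Since $\|D_\nu\|\le1$,
\[
\|(1-\Theta_r)\iota_\nu D_\nu\|_\HS\le C\|(1-\Pi_{r'})Q^{-s}\|_\HS+\|(1-\Theta_r)\iota_\nu\Pi_{r'}\|_\HS .
\]
By Weyl's law $Q^{-s}$ is Hilbert-Schmidt. The right side therefore tends to zero when $\nu$, $r$ and $r'$ tend to infinity in this order. The fermionic Fock space over $\ran\Theta_r$ has finite dimension, so $\{\Xi_\nu\}$ is precompact.

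By \eqref{mono}, every limit point satisfies \eqref{vac} for $UP_\inn U^*$. It is cyclic, because $\FF_\out$ is irreducible. Hence it equals $\UU\Omega_\inn$ for a unitary $\UU$ satisfying \eqref{can}. All limit points thus agree up to phase, and we can choose $\vartheta_\nu$ with $e^{i\vartheta_\nu}\Xi_\nu\to\UU\Omega_\inn$.

(b) Put $\gamma=P^\nu_\out U_\nu(1-P^\nu_\inn)U_\nu^*P^\nu_\out$. By Wick's rule, the number of particles in $\Xi_\nu$ has mean $\tr\gamma=\mathcal N_\nu$ and variance $\tr(\gamma-\gamma^2)\le\mathcal N_\nu$. By Chebyshev's inequality, the probability of at most $k$ particles tends to zero for each $k$. Hence $\Xi_\nu\to0$ weakly.
\end{proof}

\section{Stability of the Dirac sea}

\subsection{Orders of operators}

Let $\A^m$ be the set of sequences of smooth operator functions $X_\nu(t)$ on $\HH_\nu$ such that
\begin{equation}
\limsup_\nu\ \sup_t\|\partial_t^kX_\nu(t)\|_{s+m+\eta\to s}<\infty\qquad\text{for all }k\ge0,\ s\in\mathbb R,\ \eta>0 .
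\end{equation}
Put $\A^{-\infty}=\bigcap_m\A^m$. These classes are closed under adjoints, and $\A^m\A^{m'}\subset\A^{m+m'}$. We have $H_\nu\in\A^1$. Lemma \ref{ell}(c) and $\partial_tB^{-1}=-iaB^{-1}\dot H_\nu B^{-1}$ give $B^{-1}\in\A^0$ and $aB^{-1}\in\A^{-1}$. Expanding the factor $B=1+iaH_\nu$, we obtain
\begin{equation}\label{conj}
X\in\A^m\quad\Longrightarrow\quad BXB^{-1},\ B^{-1}XB\in\A^m .
\end{equation}

\subsection{Instantaneous projections}

Eigenvalues may cross any fixed level, so we choose levels locally in time and glue. Cover $\mathbb R$ by the interiors of finitely many closed intervals $I_r$, with levels $\mu_r\notin\spec H(t)$ for $t\in I_r$. The first and last intervals are half-lines, with levels $\mu_\inn$ and $\mu_\out$. Take a subordinate partition of unity $\varphi_r$. We arrange that, for some $t_*>0$, the background is static on $t\le t_*$ and on $t\ge T-t_*$, and that the first and last functions respectively equal $1$ there.

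On $I_r$, let $R_r$ be the resolvent of Lemma \ref{ell}(b), and set
\[
P^{(r)}=\mathbf 1(H_\nu>\mu_r),\qquad \mathcal I_r(Y)=\frac1{2\pi}\int_{\mathbb R}R_r(\lambda)YR_r(\lambda)\,d\lambda .
\]
Define $P_0=\sum_r\varphi_rP^{(r)}$ and $\mathcal I=\sum_r\varphi_r\mathcal I_r$.

\begin{lemma}\label{inst}
We have $P_0=P_0^*\in\A^0$, $[H_\nu,P_0]=0$ and $P_0^2-P_0\in\A^{-\infty}$. The map $\mathcal I$ sends $\A^m$ into $\A^{m-1}$, commutes with taking adjoints, and satisfies
\begin{equation}\label{hom}
[H_\nu,\mathcal I(Y)]=[Y,P_0].
\end{equation}
\end{lemma}

\begin{proof}
For small $\eta>0$, apply Lemma \ref{ell}(b) to both resolvents with $\theta=\frac12-\frac\eta4$. The integrand of $\mathcal I_r(Y)$ and its time derivatives are then $O((1+|\lambda|)^{-1-\eta/2})$ in the norm $\|\cdot\|_{s+m-1+\eta\to s}$. This gives the order of $\mathcal I(Y)$. The statement on adjoints follows from $R_r(\lambda)^*=R_r(-\lambda)$.

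The same estimate applies to
\begin{equation}\label{pv}
P^{(r)}-\frac12=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\mathbb R} R_r\,d\lambda=\frac1\pi\int_0^\infty R_r(\lambda)(H_\nu-\mu_r)R_r(-\lambda)\,d\lambda ,
\end{equation}
so $P^{(r)}\in\A^0$ on $I_r$. Integrating $[H_\nu,R_rYR_r]=[Y,R_r]$ gives \eqref{hom}.

If $\mu_r<\mu_{r'}$, then $\Delta=P^{(r)}-P^{(r')}$ is the spectral projection of a bounded interval. Iterating Lemma \ref{ell}(a) bounds $\|\Delta\|_{0\to s}$, and $\Delta=\Delta\Delta^*$ then bounds $\|\Delta\|_{-s\to s}$, for every $s$. Each term of $\partial_t^k\Delta=\partial_t^k(\Delta^{k+1})$ contains an undifferentiated factor $\Delta$. Hence $\Delta\in\A^{-\infty}$ on $I_r\cap I_{r'}$. On $I_r$, the operator $P_0$ therefore differs from the projection $P^{(r)}$ by an element of $\A^{-\infty}$.
\end{proof}

\subsection{Projections adapted to discrete time}

In this subsection we assume \eqref{star}, and we may take $\epsilon\le1$. The condition lets us assign a negative order to the time step:
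\begin{equation}\label{aorder}
a^2\in\A^{-1-\epsilon},\qquad a\in\A^{-\epsilon}.
\end{equation}
Write $X_\pm(t)=X(t\pm a)$ and $\delta X=(X_+-X_-)/\tau$. Define
\begin{equation}
F(X)=\frac{BX_+B^*-B^*X_-B}{\tau}=\delta X+a^2H_\nu(\delta X)H_\nu+\frac i2[H_\nu,X_++X_-].
\end{equation}
This measures the failure of $X$ to be conserved in one step, since
\begin{equation}\label{step}
G^*X_+G-X_-=\tau\,(B^*)^{-1}F(X)B^{-1}.
\end{equation}
Clearly $F(X^*)=F(X)^*$. Direct substitution, using $BB^*=B^*B$, gives the product rule
\begin{equation}\label{leib}
F(XY)=(BX_+B^{-1})F(Y)+F(X)(B^{-1}Y_-B).
\end{equation}
If $X\in\A^m$, then $\delta X\in\A^m$ and $X_\pm-X\in a\A^m$. Hence \eqref{aorder} gives
\begin{equation}\label{lead}
F(X)-i[H_\nu,X]\in\A^{m+1-\epsilon}.
\end{equation}

\begin{proposition}\label{smooth}
Under \eqref{star}, the norm $\|D_\nu\|_{-s\to s}$ is bounded for every $s$.
\end{proposition}

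\begin{proof}
For each $k\ge1$ we construct a self-adjoint $P$ with
\begin{equation}\label{ind}
P-P_0\in\A^{-\epsilon},\qquad P^2-P\in\A^{-\infty},\qquad F(P)\in\A^{1-k\epsilon},
\end{equation}
and with $P=P_0$ for $t\le t_*-(k-1)a$ and for $t\ge T-t_*+(k-1)a$. For $k=1$ take $P=P_0$, by Lemma \ref{inst} and \eqref{lead}.

Assume \eqref{ind}. Put $Y=F(P)$, and let $\equiv$ denote equality modulo $\A^{1-(k+1)\epsilon}$. Since $P_0$ commutes with $B$, \eqref{conj} shows that $BP_+B^{-1}$ and $B^{-1}P_-B$ differ from $P_0$ by elements of $\A^{-\epsilon}$. The product rule applied to $P^2$ therefore gives
\[
Y\equiv P_0Y+YP_0 .
\]
Multiplying by $P_0$ shows $P_0YP_0\equiv0$, and so
\begin{equation}\label{off}
[[Y,P_0],P_0]\equiv Y .
\end{equation}

Now set
\[
Z=i\,\mathcal I(Y)\in\A^{-k\epsilon},\qquad P'=e^ZPe^{-Z}.
\]
The operator $Z$ is anti-Hermitian. Its order is negative, so each of its time derivatives is uniformly bounded on each Sobolev space. The exponential series then gives $e^{\pm Z}-1\mp Z\in\A^{-2k\epsilon}$. Thus $P'$ is self-adjoint, has the first two properties in \eqref{ind}, and satisfies
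\[
P'-P-[Z,P_0]\in\A^{-(k+1)\epsilon}.
\]
Using \eqref{lead}, \eqref{hom} and \eqref{off} in turn, we find
\[
F(P')\equiv Y+i[[H_\nu,Z],P_0]=Y-[[Y,P_0],P_0]\equiv0 .
\]
Finally $Y$, and hence $Z$, vanishes for $t\le t_*-ka$ and for $t\ge T-t_*+ka$. This completes the induction.

Fix $k$ with $k\epsilon>2s+1$. For large $\nu$ we have $P(0)=P^\nu_\inn$ and $P(T)=P^\nu_\out$. By \eqref{step}, with $G_j=G(t_j+a)$,
\[
\|G_j^*P(t_{j+1})G_j-P(t_j)\|_{-s\to s}\le C\tau .
\]
The operator $D_\nu$ is the telescoping sum of these $N$ differences, each conjugated by $G_{N-1}\cdots G_j$. By Lemma \ref{ell}(c), these products and their inverses are uniformly bounded on every Sobolev space. Since $N\tau=T$, the claim follows.
\end{proof}

\subsection{One space dimension}

\begin{proposition}\label{dimone}
If $n=1$, then $\|D_\nu\|_{0\to3/4}$ is bounded, whether or not \eqref{star} holds.
\end{proposition}

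\begin{proof}
The operator $\mathsf S=2P_\inn-1$ is pseudodifferential of order zero and commutes with $\Pi$. Since $b_t$ is now a positive scalar, $\sigma_t$ is a positive multiple of the principal symbol of $\mathsf S$. Hence
\[
H'=\tfrac12(H+\mathsf SH\mathsf S)+c\,\mathsf S
\]
commutes with $\mathsf S$ and differs from $H$ by an operator of order zero. For large $c$, G\aa rding's inequality gives $\mathsf S(H'-\mu_r)\ge1$ for all $r$ and $t$. The spectral projection of $\Pi H'|_{\HH_\nu}$ above $\mu_r$ is then $P^\nu_\inn$. Its resolvent $R_r'$ obeys Lemma \ref{ell}(b), with the same proof. By \eqref{pv},
\[
P^{(r)}-P^\nu_\inn=\frac1{2\pi}\int_{\mathbb R} R_r\,\Pi(H'-H)R_r'\,d\lambda\in\A^{-1}.
\]
Thus $\dot P_0\in\A^{-1}$. Since $P_0(t)$ commutes with $G(t)$,
\[
G^*(P_0)_+G-(P_0)_-=G^*\big((P_0)_+-P_0\big)G+\big(P_0-(P_0)_-\big).
\]
This is $O(\tau)$ in the norm $\|\cdot\|_{0\to3/4}$, and we sum as before.
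\end{proof}

\section{Instability of the Dirac sea}

Let $n\ge2$. A mode of energy $\omega\gg a^{-1}$ is multiplied in one step by
\[
\frac{1-ia\omega}{1+ia\omega}\approx-\exp\Big(\frac{i\tau}{a^2\omega}\Big).
\]
This suggests that modes with $\omega$ near $a^{-2}$ behave like modes of low energy and can be excited by the background. We now prove that they are.

\subsection{Wave packets}

Fix $x_0\in\Sigma$ and $0\ne\xi\in T^*_{x_0}\Sigma$. Write
\[
\sigma(t)=\sigma_t(x_0,\xi)=e(t)(2p_t-1),
\]
where $e(t)>0$ and $p_t$ is an orthogonal projection. Its rank is half that of $E$, since $\sigma(t)$ anticommutes with $\alpha_0(\zeta)$ for $\zeta\perp b_t\xi$. Define matrices $V_z(t)$ and $\beta(z)$ by
\begin{equation}\label{ode}
\dot V_z=iz\,\sigma(t)^{-1}V_z,\qquad V_z(0)=1,\qquad \beta(z)=p_TV_z(T)(1-p_0).
\end{equation}

\begin{lemma}\label{packet}
Let $\omega=\omega_\nu\to\infty$ and $z=(a^2\omega)^{-1}$. If $2e(0)\omega\le\Lambda$ and $1\le z\le\omega^{1/4}$, then
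\begin{equation}\label{lower}
\mathcal N_\nu\ge c\,\omega^{n/4}\big(\|\beta(z)\|-Cz\,\omega^{-1/4}\big)_+^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\varrho=\omega^{-1/4}$. Take coordinates centred at $x_0$, a unitary frame, and a fixed bump function $\phi$. Let $\mathcal W$ be spanned by at least $c\,\omega^{n/4}$ translates of $\phi(\omega^{1/2}x)$ with disjoint supports in $|x|\le\varrho$. A unit vector $f\in\mathcal W$ satisfies $\|\partial^\alpha f\|\le C_\alpha\omega^{|\alpha|/2}$. For $v\in E_{x_0}$ define
\[
w(v)=e^{i\omega\xi\cdot x}f(x)v,\qquad \tilde w(v)=\Pi w(v).
\]
The estimates below are uniform in $t$ and in unit vectors $f$ and $v$.

Suppose $u$ is supported in $|x|\le\varrho$ and $\|\partial^\alpha u\|\le M\omega^{|\alpha|/2}$ for $|\alpha|\le2$. Then
\[
\|e^{i\omega\xi\cdot x}u\|_s\le CM\omega^s,\qquad s=0,\pm1 .
\]
For $s=-1$, this holds because the part of $u$ with frequency above $\omega|\xi|/2$ has norm at most $CM\omega^{-1}$. The hypothesis holds for $u=fv$ with $M=C$. It holds with $M=C\varrho$ for
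\[
u=(\sigma_t(x,\xi)-\sigma(t))fv+\omega^{-1}H(t)(fv).
\]
We obtain
\begin{equation}\label{quasi}
\|\omega^{-1}H(t)w(v)-w(\sigma(t)v)\|_s\le C\varrho\,\omega^s,\qquad s=0,\pm1 .
\end{equation}

On $\ker\Pi$ we have $|\omega^{-1}H(0)\mp e(0)|\ge e(0)$. Applying \eqref{quasi} at $t=0$ to eigenvectors of $\sigma(0)$ gives $\|(1-\Pi)w(v)\|_s\le C\varrho\,\omega^s$. Consequently
\begin{equation}\label{quasi2}
\|\omega^{-1}H_\nu(t)\tilde w(v)-\tilde w(\sigma(t)v)\|_s\le C\varrho\,\omega^s,\qquad s=-1,0 .
\end{equation}
The case $s=0$ and the spectral theorem give
\begin{equation}\label{proj}
P^\nu_\inn\tilde w(v)=\tilde w(p_0v)+O(\varrho),\qquad P^\nu_\out\tilde w(v)=\tilde w(p_Tv)+O(\varrho).
\end{equation}

Next, $a^2z=\omega^{-1}$ and $az=(z/\omega)^{1/2}\le\varrho$. So the case $s=-1$ gives
\[
\big\|B\,\tilde w(-iaz\,\sigma^{-1}v)-\tilde w(v)\big\|_{-1}\le C\varrho\,\omega^{-1}.
\]
Since $\|B^{-1}\|_{-1\to0}\le C/a$ and $-G=1-2B^{-1}$, it follows that
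\[
-G\,\tilde w(v)=\tilde w\big((1+i\tau z\,\sigma^{-1})v\big)+O(\tau z\varrho).
\]
The matrix $1+i\tau z\,\sigma(t_j+a)^{-1}$ differs from the propagator of \eqref{ode} over $[t_j,t_{j+1}]$ by $O(\tau^2z^2)=O(\tau z\varrho)$. Both that propagator and $G$ are unitary, so the $N$ errors add:
\[
(-1)^NU_\nu\tilde w(v)=\tilde w(V_z(T)v)+O(z\varrho).
\]
Together with \eqref{proj}, this yields
\[
(-1)^NP^\nu_\out U_\nu(1-P^\nu_\inn)\Pi\,w(v)=w(\beta(z)v)+O(z\varrho).
\]
Choose $v$ with $|\beta(z)v|=\|\beta(z)\|$, and sum the squared norms over an orthonormal basis of $\mathcal W$.
\end{proof}

We shall use Kato's adiabatic theorem \cite{Kato} for \eqref{ode}. It gives unitaries $W(t)$, independent of $z$, with $W(t)p_0=p_tW(t)$ and
\begin{equation}\label{kato}
V_z(t)=W(t)\exp\Big(iz(2p_0-1)\int_0^t\frac{dt'}{e(t')}\Big)+O(z^{-1})
\end{equation}
uniformly on $[0,T]$ as $z\to+\infty$.

\subsection{Backgrounds with shear}

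\begin{proposition}\label{shear}
Suppose that some $h_t$ is not a pointwise multiple of $h_0$. If $\liminf\tau^2\Lambda>0$, then $\mathcal N_\nu\to\infty$.
\end{proposition}

\begin{proof}
Choose $x_0$ and $\xi$ so that $\xi$ fails to be an eigenvector of $b_t(x_0)$ for some $t$. Then $p_t$ is not constant. We claim that the entire function $\beta$ does not vanish identically.

Suppose it does. From $\beta(0)=0$ and equality of ranks we get $p_T=p_0$. For real $z$ the unitary $V_z(T)$ preserves $\ker p_0$, so it commutes with $p_0$. By analyticity it does so for all complex $z$. Since $V_z(T)$ is invertible,
\[
d(z)=\det\big(V_z(T)|_{\ran p_0}\big)
\]
has no zeros. It is entire of exponential type, and $d(0)=1$. By Hadamard's theorem $d(z)=e^{ik_0z}$, and differentiation at zero gives
\[
k_0=\int_0^T\frac{\tr p_0-2\tr\big(p_0(1-p_t)\big)}{e(t)}\,dt .
\]
By \eqref{kato}, $d(z)\exp(-iz\tr p_0\int_0^Tdt/e)$ has a limit as $z\to+\infty$. This forces $k_0=\tr p_0\int_0^Tdt/e$. The nonnegative function $\tr(p_0(1-p_t))$ must then vanish, so $p_t=p_0$ for all $t$. This contradiction proves the claim.

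Hence $\beta(z)\neq0$ for arbitrarily large real $z$. Fix such a $z\ge1$, so large that $\omega=(a^2z)^{-1}$ satisfies $2e(0)\omega\le\Lambda$ for large $\nu$. Now apply \eqref{lower}.
\end{proof}

\subsection{Generic backgrounds}

It remains to treat sequences for which $\tau^2\Lambda$ tends to zero too slowly. Fix a background and a compact interval $I\subset(0,T)$ of positive length. Let $\mathcal X$ be the set of backgrounds obtained by changing $b_t$ smoothly for $t\in I$, while keeping \eqref{gauge}, $L$, $\nabla$ and $\Phi$. In the $C^\infty$ topology $\mathcal X$ is open in an affine Fr\'echet space, so it is a Baire space.

\begin{proposition}\label{generic}
If \eqref{star} fails, then $\limsup\mathcal N_\nu=\infty$ on a residual subset of $\mathcal X$.
\end{proposition}

\begin{proof}
Pass to a subsequence with $(a^2\Lambda)^{-1}\le\Lambda^{o(1)}$. Fix any $x_0$ and $\xi$, and put
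\[
\omega=\min\Big\{\frac{\Lambda}{2e(0)},\ \frac1{a^2\log(1/a)}\Big\},\qquad z=\frac1{a^2\omega}.
\]
Then $\omega\to\infty$, $z\to\infty$ and $z=\omega^{o(1)}$. These sequences are the same for all $b\in\mathcal X$. The sets
\[
\mathcal X_j=\{b:\ \|\beta_b(z_\nu)\|\le\omega_\nu^{-1/8}\text{ for all }\nu\ge j\}
\]
are closed. Outside their union, \eqref{lower} gives $\mathcal N_\nu\ge c\,\omega_\nu^{(n-1)/4}$ for infinitely many $\nu$. It remains to show that each $\mathcal X_j$ has empty interior.

Fix $b\in\mathcal X_j$ and an integer $k\ge0$. Choose a smooth $h_0$-unit covector $\zeta(t)\perp b_t\xi$, and put
\[
A(t)=p_TV_z(T)V_z(t)^*\,\alpha_0(\zeta(t))\,V_z(t)(1-p_0).
\]
The unitary $\alpha_0(\zeta(t))$ exchanges $\ran p_t$ and $\ker p_t$. So \eqref{kato} gives $\|A(t)\|\ge\frac12$ for large $z$. Also $\|A\|_{C^k}=O(z^k)$ by \eqref{ode}.

Take a smooth nonzero $\phi\ge0$ supported in $I$. Among the real and imaginary parts of the entries of $A$, some $A_1$ satisfies $\int\phi A_1^2\,dt\ge c$. Put
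\[
q(t)=z^{-k-2}\phi(t)A_1(t),\qquad\text{so that}\quad \|q\|_{C^k}=O(z^{-2}).
\]
We have $\sigma^{-1}=\alpha_0(y)$, where $y$ is determined by $b_t\xi=y/(L|y|^2)$. Replacing $y$ by $y+q\zeta$ changes $b_t\xi$ by $O(z^{-2})$ in $C^k$. Every covector is the image of $\xi$ under a symmetric endomorphism that depends linearly on it. After multiplication by a fixed cutoff in $x$, the change is therefore realized by some $b'\in\mathcal X$ with $\|b'-b\|_{C^k}=O(z^{-2})$.

Duhamel's formula gives
\[
\beta_{b'}(z)-\beta_b(z)=iz\int qA\,dt+O(z^2\|q\|_\infty^2).
\]
The first term has norm at least $cz^{-k-1}$, and the error is $O(z^{-2k-2})$. Since $z=\omega^{o(1)}$, the difference exceeds $2\omega^{-1/8}$ for large $\nu$. Thus $b'\notin\mathcal X_j$. Every neighbourhood of $b$ contains a $C^k$ ball for some $k$, so $b$ is not an interior point.
\end{proof}

\section{Sheaf quantization and the continuum limit}

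\subsection{Sheaf states}

The sheaf quantization of \cite{Li2} gives weights $\eta_\kappa$ to sections $l_\kappa$, and its entities are diagonal in $\kappa$. The Hilbert spaces are not specified there, and we use the following reading. Let $\kappa$ run over a countable family of backgrounds. A \emph{sheaf state} is
\begin{equation}
\rho=\bigoplus_\kappa\eta_\kappa\rho_\kappa,\qquad \eta_\kappa\ge0,\qquad\sum_\kappa\eta_\kappa=1,
\end{equation}
where $\rho_\kappa$ is a density matrix on $\FF_{\inn,\kappa}$. Its canonical evolution and its path integral evolution are
\begin{equation}
\rho(T)=\bigoplus_\kappa\eta_\kappa\UU_\kappa\rho_\kappa\UU_\kappa^*,\qquad
\rho_\nu(T)=\bigoplus_\kappa\eta_\kappa\UU_{\nu,\kappa}\rho_\kappa\UU_{\nu,\kappa}^* .
\end{equation}
Neither depends on a choice of phases.

\subsection{Equivalence of the two quantizations}

\begin{theorem}
Let $\tau_\nu\to0$ and $\Lambda_\nu\to\infty$.

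(i) Suppose that $n=1$ or that \eqref{star} holds. Then for every background there are real $\vartheta_\nu$ such that
\begin{equation}
\|e^{i\vartheta_\nu}\UU_\nu\Psi-\UU\Psi\|\to0\qquad\text{for all }\Psi\in\FF_\inn .
\end{equation}
For every sheaf state, $\rho_\nu(T)\to\rho(T)$ in trace norm.

(ii) Suppose that $n\ge2$ and that \eqref{star} fails. Then each family $\mathcal X$ contains a residual set of backgrounds for which $\UU_\nu\to0$ weakly along a subsequence.

(iii) Suppose that $n\ge2$ and $\liminf\tau_\nu^2\Lambda_\nu>0$. Then $\UU_\nu\to0$ weakly for every background in which the conformal class of $h_t$ is not constant.

In particular, for $n\ge2$ and any $\Sigma$ and $E$ that carry a background, the two quantizations agree for all sheaf states if and only if \eqref{star} holds.
\end{theorem}

\begin{proof}
Strong convergence in (i) follows from Propositions \ref{smooth}, \ref{dimone} and \ref{crit}(a). It gives trace norm convergence for a pure state in one background. A sheaf state is a countable convex combination of such states, and the $\UU_{\nu,\kappa}$ are contractions, so dominated convergence completes (i).

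Parts (ii) and (iii) follow from Proposition \ref{crit}(b) with Propositions \ref{generic} and \ref{shear}. In both cases the state $|\Omega_\inn\rangle\langle\Omega_\inn|$ of a single background violates trace norm convergence.
\end{proof}

Since $\|\UU_\nu\Omega_\inn\|=1$, no other choice of the constant $\mathcal Z_\nu$ restores strong convergence in (ii) or (iii). Part (i) needs no mass gap, no smallness of the fields and no triviality of the bundle. It therefore includes backgrounds with spectral flow, where $\UU$ creates charge through the chiral anomaly \cite{BSt}.

\section{Conclusion and Discussion}

For the fermions of the Pati-Salam model, the formal relation of \cite{Li2} becomes a convergence theorem for the full Dirac sea, with both regulators removed. For $n\ge2$ it holds for all backgrounds exactly under \eqref{star}. The restriction is an effect of second quantization, since the one-particle evolution always converges.

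The theorem does not integrate over the gauge, Higgs or gravitational fields, so it does not construct the interacting model. It assumes compact Cauchy surfaces, and its threshold is that of the midpoint action with equal steps. It leaves the phase of $\UU$ undetermined. That phase cancels in sheaf states, but it would be needed for coherent sums over backgrounds. We have also not determined the threshold within the smaller class of backgrounds without shear, which contains flat space with gauge fields.

\end{document}
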